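\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newenvironment{prf}[1][Proof]
 {\par\medskip\noindent\textbf{#1: }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A commutator identity and the stability of balanced\\
truncation for stochastic linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benner, Damm and Rodriguez Cruz proved that type II balanced truncation
of a stochastic linear system preserves mean-square asymptotic
stability. We give a short direct proof under the same hypotheses. It
rests on two matrix identities and yields a strict Lyapunov function
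for the reduced system.
\end{abstract}

\section*{Introduction}

A reduced model of a stable system should itself be stable. For
deterministic linear systems, balanced truncation has this property
whenever the retained and the discarded Hankel singular values form
disjoint sets \cite{Moor81,PernSilv82}. This note concerns the
corresponding result for It\^o systems
\begin{equation}\label{eq:sys}
 dx=Ax\,dt+Nx\,dw+Bu\,dt\;,\quad y=Cx\;,
\end{equation}
with $A,N\in\R^{n\times n}$, $B\in\R^{n\times m}$,
$C\in\R^{p\times n}$ and a standard scalar Wiener process $w$. Put
\[
 \cL(X)=A^TX+XA+N^TXN\;.
\]
The uncontrolled system is asymptotically mean-square stable exactly
when $\cL(X)<0$ for some $X>0$. This classical criterion is recalled,
with its proof, in the appendix.

Two notions of Gramians $P,Q>0$ are in use for \eqref{eq:sys}. Both
require $\cL(Q)\le-C^TC$. For \emph{type I} \cite{BennDamm11} one adds
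$AP+PA^T+NPN^T\le-BB^T$, and for \emph{type II} \cite{DammBenn14} one
adds
\[
 \cL(P^{-1})\le-P^{-1}BB^TP^{-1}\;.
\]
The second choice has the advantage of an $H^\infty$-type error bound.
Stability of the truncated system was established for type I in
\cite{BDRR16}. For type II it is the main theorem of Benner, Damm and
Rodriguez Cruz \cite[Theorem II.2]{BDR17}, which has since been applied
to LQG balancing \cite[Section 4.1]{DammRedm23}.

The proof in \cite{BDR17} is the only earlier one known to us. It
assumes that the truncated system is not asymptotically stable and
takes a semidefinite eigenmatrix from a theorem of Krein--Rutman type.
The range of this matrix is shown to be invariant, and a trace and
Schur complement computation produces a further eigenmatrix. An
induction then yields a sequence of eigenmatrices, which are inserted
into the off-diagonal blocks of the Lyapunov equations to reach a
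contradiction.

Our starting point is an observation from the deterministic theory, see
\cite{Moor81,PernSilv82}. If $N=0$ and $P=Q=\Sigma$, then adding the
two Lyapunov inequalities gives
\[
 (A+A^T)\Sigma+\Sigma(A+A^T)\le0\;,
\]
and hence $A+A^T\le0$. We show that for type II this computation
survives in the presence of noise, the only new term being the square
of a commutator with the favourable sign. Thus $\cL(I)\le0$. On the
kernel of $\cL(I)$, moreover, $A$ and $N$ commute with $\Sigma$, so
that truncation does not alter the dynamics in those retained
directions where the Euclidean norm fails to decrease. The theorem
follows from these two facts.

Some further ingredients have antecedents. The commutator term is a
weighted form of Lindblad's dissipation function \cite{Lind76}, and a
related square is completed in the Schur complement step of
\cite{BDR17}. The inequality $\cL(I)\le0$ also reflects Ando's
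inequality for positive maps and the geometric mean \cite{Ando79},
since $I$ is the geometric mean of $\Sigma$ and $\Sigma^{-1}$. As in
\cite{BDR17}, the disjointness of the spectra enters through a
polynomial. The closing compactness argument is that of Finsler's lemma
\cite{Fins37}. None of these results is assumed below.

\section{Type II balanced truncation}

A change of coordinates makes a pair of positive definite Gramians
equal and diagonal, $P=Q=\Sigma$. In these coordinates we partition
\[
 \Sigma=\begin{bmatrix}\Sigma_1&0\\0&\Sigma_2\end{bmatrix},\;
 A=\begin{bmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{bmatrix},\;
 N=\begin{bmatrix}N_{11}&N_{12}\\N_{21}&N_{22}\end{bmatrix},
\]
with leading blocks of size $r\times r$. For $u=0$ the truncated system
reads
\begin{equation}\label{eq:red}
 dx_r=A_{11}x_r\,dt+N_{11}x_r\,dw\;,
\end{equation}
and its Lyapunov operator is
\[
 \cL_1(Y)=A_{11}^TY+YA_{11}+N_{11}^TYN_{11}\;.
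\]
We write $\sigma(\cdot)$ for the spectrum and $\mathbb{C}_-$ for the
open left half plane. Matrix inequalities refer to real symmetric
matrices. Recall that $M\le0$ and $v^TMv=0$ together imply $Mv=0$.

\subsection{Preservation of asymptotic stability}

Apart from its last sentence, the next statement is
\cite[Theorem II.2]{BDR17}. The blocks $\Sigma_1$ and $\Sigma_2$ need
not be diagonal, and no ordering of their eigenvalues is required.

\begin{theorem}\label{thm:main}
Suppose that
\begin{equation}\label{eq:stab}
 \sigma(I\otimes A+A\otimes I+N\otimes N)\subset\mathbb{C}_-\;,
\end{equation}
and that $\Sigma=\diag(\Sigma_1,\Sigma_2)>0$ satisfies
$\sigma(\Sigma_1)\cap\sigma(\Sigma_2)=\emptyset$ and
\begin{equation}\label{eq:hyp}
 \cL(\Sigma)\le0\;,\qquad\cL(\Sigma^{-1})\le0\;.
\end{equation}
Then
\begin{equation}\label{eq:stab1}
 \sigma(I\otimes A_{11}+A_{11}\otimes I+N_{11}\otimes N_{11})
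 \subset\mathbb{C}_-\;.
\end{equation}
More precisely, if $X>0$ has leading block $X_{11}$ and $\cL(X)<0$,
then $\cL_1(X_{11}+\tau I)<0$ for all large $\tau$.
\end{theorem}

By Theorem \ref{thm:lyap}, this has the following meaning for model
reduction.

\begin{cor}
If \eqref{eq:sys} is asymptotically mean-square stable and balanced in
the sense of type II, and $\Sigma_1$, $\Sigma_2$ have no common
eigenvalue, then \eqref{eq:red} is asymptotically mean-square stable.
\end{cor}

\begin{prf}[Proof of Theorem \ref{thm:main}]
Set
\[
 D=\cL(I)=A^T+A+N^TN\;,\qquad K=\Sigma N-N\Sigma\;.
\]
From the expansions
\begin{align*}
 \cL(\Sigma)&=A^T\Sigma+\Sigma A+N^T\Sigma N\;,\\
 \Sigma\cL(\Sigma^{-1})\Sigma
   &=\Sigma A^T+A\Sigma+\Sigma N^T\Sigma^{-1}N\Sigma\;,\\
 K^T\Sigma^{-1}K&=N^T\Sigma N+\Sigma N^T\Sigma^{-1}N\Sigma\\
   &\qquad-N^TN\Sigma-\Sigma N^TN
\end{align*}
we read off the identities
\begin{align}
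 D\Sigma+\Sigma D
   &=\cL(\Sigma)+\Sigma\cL(\Sigma^{-1})\Sigma-K^T\Sigma^{-1}K\;,
   \label{eq:id1}\\
 \Sigma A-A\Sigma&=\cL(\Sigma)-D\Sigma-N^TK\;.\label{eq:id2}
\end{align}

\emph{Step 1: The sign of $D$.}
By \eqref{eq:hyp}, the right-hand side of \eqref{eq:id1} is a sum of
three negative semidefinite matrices. If $Dv=\lambda v$ with $v\ne0$,
then \eqref{eq:id1} gives $2\lambda\,v^T\Sigma v\le0$. Hence $D\le0$.

\emph{Step 2: The kernel of $D$.}
Let $Dv=0$. Then $v^T(D\Sigma+\Sigma D)v=0$, so each of the three
matrices annihilates $v$. This gives
\[
 \cL(\Sigma)v=0\;,\quad Kv=0\;,\quad D\Sigma v=0\;,
\]
and \eqref{eq:id2} shows $\Sigma Av=A\Sigma v$. Thus $\Ker D$ is
invariant under $\Sigma$, and on $\Ker D$ both $A$ and $N$ commute with
$\Sigma$, hence with every polynomial in $\Sigma$. A polynomial equal
to $1$ on $\sigma(\Sigma_1)$ and to $0$ on $\sigma(\Sigma_2)$ maps
$\Sigma$ to $J=\diag(I,0)$. Therefore
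\begin{equation}\label{eq:comm}
 AJv=JAv\;,\quad NJv=JNv\quad\text{for all }v\in\Ker D\;.
\end{equation}

\emph{Step 3: A strict Lyapunov function.}
Let $X>0$ satisfy $\cL(X)<0$. Such an $X$ exists by \eqref{eq:stab} and
Theorem \ref{thm:lyap}. For a unit vector $z\in\R^r$ and
$v=\left[\begin{smallmatrix}z\\0\end{smallmatrix}\right]$, Step 1
yields
\begin{equation}\label{eq:weak}
 z^T\cL_1(I)z=v^TDv-\|N_{21}z\|^2\le0\;.
\end{equation}
If equality holds, then $Dv=0$. Since $Jv=v$, we then obtain from
\eqref{eq:comm} that
$Av=\left[\begin{smallmatrix}A_{11}z\\0\end{smallmatrix}\right]$ and
$Nv=\left[\begin{smallmatrix}N_{11}z\\0\end{smallmatrix}\right]$, so
that
\begin{equation}\label{eq:strict}
 z^T\cL_1(X_{11})z=v^T\cL(X)v<0\;.
\end{equation}
Whether or not equality holds, $z^T\cL_1(X_{11}+\tau I)z$ is therefore
nonincreasing in $\tau$ and negative for large $\tau$. The open subsets
of the unit sphere on which it is negative increase with $\tau$ and
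cover the sphere. By compactness, $\cL_1(X_{11}+\tau I)<0$ for all
large $\tau$, and Theorem \ref{thm:lyap} gives \eqref{eq:stab1}.
\end{prf}

\begin{remark}\rm
For several independent noise terms one has
$\cL(X)=A^TX+XA+\sum_jN_j^TXN_j$. With $D=\cL(I)$ and
$K_j=\Sigma N_j-N_j\Sigma$, the terms $K^T\Sigma^{-1}K$ and $N^TK$ in
\eqref{eq:id1} and \eqref{eq:id2} become $\sum_jK_j^T\Sigma^{-1}K_j$
and $\sum_jN_j^TK_j$. Step 2 gives $K_jv=0$ for every $j$, so
\eqref{eq:comm} holds for $A$ and every $N_j$. Step 3 is the same, with
a sum of squared norms in \eqref{eq:weak}.
\end{remark}

The next example shows that equality can occur in \eqref{eq:weak}, and
that the spectra must be assumed disjoint.

\begin{ex}\rm
Take $\Sigma=\diag(2,2,1)$ and
\[
 A=\begin{bmatrix}0&1&0\\-1&-1&0\\0&0&-1\end{bmatrix},\quad
 N=\begin{bmatrix}0&0&0\\0&0&0\\0&1&0\end{bmatrix}.
\]
Since $\cL(\diag(a,a,b))=\diag(0,b-2a,-2b)$, the inequalities
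\eqref{eq:hyp} hold. So does \eqref{eq:stab}, because
$X=\diag\left(\left[\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right],
1\right)$ gives $\cL(X)=-\diag(2,1,2)$. For $r=2$ the theorem applies,
but $\cL_1(I)=\diag(0,-2)$ is singular. Thus none of $I$, $\Sigma_1$,
$\Sigma_1^{-1}$ satisfies the strict Lyapunov inequality, and the term
$X_{11}$ is needed. For $r=1$ the two blocks of $\Sigma$ share the
eigenvalue $2$, and asymptotic stability is lost, as $A_{11}=N_{11}=0$.
\end{ex}

\subsection{Singular perturbation approximation}

Steps 1 and 2 make no reference to the reduced model, so they can be
used for other reduction methods. As an illustration we take type II
singular perturbation approximation, which was introduced, and whose
stability was studied, by Redmann \cite{Redm18}. Its coefficients are
\[
 \bar A=A_{11}-A_{12}A_{22}^{-1}A_{21}\;,\quad
 \bar N=N_{11}-N_{12}A_{22}^{-1}A_{21}\;.
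\]

\begin{theorem}\label{thm:spa}
Under the hypotheses of Theorem \ref{thm:main}, $A_{22}$ is invertible
and $dx_r=\bar Ax_r\,dt+\bar Nx_r\,dw$ is asymptotically mean-square
stable.
\end{theorem}

\begin{prf}
With $X$ as above, $A^TX+XA<0$, so $A$ is invertible. Theorem
\ref{thm:main} with the blocks interchanged shows that the same
reasoning applies to $A_{22}$. Let $\bar\cL$ be the Lyapunov operator
of $(\bar A,\bar N)$. For a unit vector $z$ put
\[
 v=\begin{bmatrix}z\\-A_{22}^{-1}A_{21}z\end{bmatrix}.
\]
Then $Av=\left[\begin{smallmatrix}\bar Az\\0\end{smallmatrix}\right]$
and $JNv=\left[\begin{smallmatrix}\bar Nz\\0\end{smallmatrix}\right]$,
whence
\[
 z^T\bar\cL(I)z=v^TDv-\|(I-J)Nv\|^2\le0\;.
\]
In case of equality, $Nv=JNv$ and $Dv=0$. By \eqref{eq:comm} we get
$AJv=JAv=Av$, so $Jv=v$, and consequently
$z^T\bar\cL(X_{11})z=v^T\cL(X)v<0$. The compactness argument of Step 3
now gives $\bar\cL(X_{11}+\tau I)<0$ for large $\tau$, and Theorem
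\ref{thm:lyap} applies.
\end{prf}

\section{Conclusions}

In type II balanced coordinates, the squared Euclidean norm is a weak
Lyapunov function for both the full and the truncated system. Adding a
small multiple of the restriction of any strict quadratic Lyapunov
function of the full system makes it strict for the truncated one. This
proves the stability theorem of \cite{BDR17} without the Krein--Rutman
theorem, the factorization and iteration of eigenmatrices, or the block
form of the Lyapunov equations. The identity \eqref{eq:id1} is specific
to type II, and we make no claim about type I.

\appendix[Asymptotic mean square stability]

The stochastic Lyapunov theorem can be found in \cite{Khas80,Damm04}.
We include the standard proof to keep the note self-contained.

\begin{theorem}\label{thm:lyap}
For $A,N\in\R^{n\times n}$, each of these conditions implies the other
two.
\begin{itemize}
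\item[(i)] Every solution of $dx=Ax\,dt+Nx\,dw$ with $x(0)\in\R^n$
  satisfies $\mathcal{E}\|x(t)\|^2\to0$ as $t\to\infty$, where
  $\mathcal{E}$ is the expectation.
\item[(ii)] $\sigma(I\otimes A+A\otimes I+N\otimes N)\subset\mathbb{C}_-$.
\item[(iii)] $\cL(X)<0$ for some $X>0$.
\end{itemize}
\end{theorem}

\begin{prf}
Let $\Phi$ be the fundamental solution with $\Phi(0)=I$. By It\^o's
formula,
$\frac{d}{dt}\mathcal{E}(\Phi^TY\Phi)=\mathcal{E}(\Phi^T\cL(Y)\Phi)$
for all $Y\in\R^{n\times n}$, that is,
\[
 \mathcal{E}\big(\Phi(t)^TY\Phi(t)\big)=e^{t\cL}(Y)\;.
\]
Hence (i) is equivalent to $e^{t\cL}\to0$. This is equivalent to (ii),
because $\cL$ is represented by the transpose of the matrix in (ii). If
(ii) holds, then $X=\int_0^\infty e^{t\cL}(I)\,dt$ is positive definite
and $\cL(X)=-I$. Finally, (iii) gives $\cL(X)\le-cX$ for some $c>0$.
Then $\frac{d}{dt}\mathcal{E}(x^TXx)\le-c\,\mathcal{E}(x^TXx)$, which
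implies (i).
\end{prf}

\end{document}
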